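\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\NN{\mathbb{N}}
\newcommand\Se{\mathbb{S}}
\newcommand\lsl{\mathfrak{sl}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\frm{\mathfrak{m}}
\newcommand\frz{\mathfrak{z}}
\newcommand\bp{\mathbf{p}}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\ot{\otimes}
\newcommand\op{^{\mathrm{op}}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{subsection}

\begin{document}

\title{The Seligman--Chari--Pressley algebra of $\lsl_n(A)$ for arbitrary weights}
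\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital associative algebra in characteristic $0$. Bounded
integrable $\lsl_n(A)$-modules of highest weight $\la$ are governed by an
algebra $\Se^\la$, which Manning, Neher and Salmasian computed for totally
disconnected $\la$. We compute it for every singular $\la$, and for every
dominant $\la$ modulo an ideal contained in the prime radical. For each regular
$\la$ we show that such an ideal cannot be avoided in a description by finitely
many symmetric tensor algebras.

We also decide when $\Se^\la$ is zero. Over $\mathbb C$, for $n\ge3$, we classify
its simple modules when $A$ is countably generated, and we give a closed formula
for all $\la$ when the PI quotients of $A$ are finite-dimensional semisimple.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a unital associative algebra over a field $\kk$ of characteristic
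$0$, and let $\la=\sum_{i=1}^{n-1}\ell_i\varpi_i$ be a dominant weight of
$\lsl_n(\kk)$. Consider the modules of $L=\lsl_n(A)$ that are integrable over
$\lsl_n(\kk)$ and whose weights are bounded by $\la$. Their $\la$-weight spaces
are exactly the modules of an associative algebra $\Se^\la$, the
\emph{Seligman--Chari--Pressley algebra} of Manning, Neher and Salmasian
\cite{MNS}. Two lines of work lead to it. Seligman \cite{Sel81} studied it for
finite-dimensional simple Lie algebras. For commutative $A$ it comes from the
global Weyl modules of \cite{CP,CFK}, and it is then the tensor product of the
symmetric tensor algebras $\TS^{\ell_i}(A)$ \cite[Thm.~5.7]{MNS}.

For general $A$ and $n\ge3$, the algebra $\Se^\la$ is computed in
\cite[Thm.~6.5]{MNS} when $\la$ is \emph{totally disconnected}, meaning that no
two consecutive $\ell_i$ are non-zero. Outside this range that paper treats one
weight, $\varpi_1+\varpi_2$ for $n=4$, with $A$ a quaternion algebra or a matrix
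algebra of even size. In rank one, Lau and Mathieu \cite{LM} obtained a
presentation and finiteness theorems for the analogous algebras attached to
Jordan algebras. For rational quantum tori the finite-dimensional irreducible
modules were classified by Eswara Rao and Zhao \cite{EZ}. We know of no structure
theorem covering arbitrary $A$ and arbitrary $\la$.

Call $\la$ \emph{regular} if all $\ell_i>0$, and \emph{singular} otherwise. We
prove the following.

\smallskip
(a) Theorem~\ref{thm:sing}: \emph{for every singular $\la$, the algebra
$\Se^\la$ is a tensor product of explicit algebras, one for each connected
component of the support of $\la$.} For instance, a component $\{1,\dots,s\}$
contributes
\[
 \big(\TS^{d_1}(A)\ot\cdots\ot\TS^{d_s}(A)\big)\big/
 \big(\,(t+a)^{\ot d_{i+1}}\text{ divides }(t+a)^{\ot d_i}\,\big),
 \qquad d_i=\ell_i+\dots+\ell_s .
\]
When all components are single points this is \cite[Thm.~6.5]{MNS}.

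\smallskip
(b) Theorem~\ref{thm:main}: \emph{for all $n\ge2$, all $A$ and all $\la$ there
is an explicit homomorphism
\[
 \Phi\colon\Se^\la\longrightarrow\prod_{p_i+q_{i+1}=\ell_i}
 \TS^{p_1}(A)\ot B^{p_2,q_2}\ot\cdots\ot B^{p_{n-1},q_{n-1}}\ot\TS^{q_n}(A\op)
\]
whose kernel lies in the prime radical.} Here $B^{p,q}$ is the algebra of
matrices of size $\binom{p+q}{p}$ over the coordinate ring of the scheme of
$(p+q)$-dimensional representations of $A$.

\smallskip
(c) Corollary~\ref{cor:zero}: \emph{$\Se^\la\ne0$ if and only if one can write
$\ell_i=p_i+q_{i+1}$ so that, for $1<i<n$, the algebra $A$ has a representation
of dimension $p_i+q_i$ over some extension of $\kk$.}

\smallskip
(d) Theorem~\ref{thm:simple}: for $n\ge3$ and $\kk$ algebraically closed we
construct quotients
\[
 \End M(\nu)\ot\TS^p(A)\ot\TS^q(A\op)
\]
of $\Se^\la$, indexed by combinatorial data $\nu$, with $M(\nu)$
finite-dimensional. \emph{If $\kk$ is uncountable and $\dim A<|\kk|$, every
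simple $\Se^\la$-module comes from exactly one of them. If all PI quotients of
$A$ are finite-dimensional semisimple, then $\Se^\la$ is their direct product.}

\smallskip
(e) One would like (a) to extend to all weights. Theorem~\ref{thm:grass} shows
that this fails for every regular $\la$: \emph{if $A$ is the infinite Grassmann
algebra, no finite family of homomorphisms of tensor type is jointly injective
on $\Se^\la$, and the common kernel is not even nilpotent.} The notion of tensor
type (see \ref{def:tensor}) covers all the maps in (a), (b) and (d).

\smallskip
The main tool is Theorem~\ref{thm:factor}. It says that if the difference of two
independent Lie homomorphisms from $A$ satisfies a symmetric identity, then each
does so after a twist by a trace. In level one this is in the spirit of
Herstein's theorem on Jordan homomorphisms \cite{Her56}; see \cite{Cao} for recent
work in that direction. We combine it with Seligman's universal property of
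$\TS^d(A)$, the theory of determinants \cite{Pro,Che}, and Martindale's central
closure \cite{Mar}.

\smallskip
\emph{Outlook.} For regular $\la$ and general $A$ we do not determine the kernel
of $\Phi$. In particular, we do not know whether it is nilpotent for finitely
generated $A$. Root systems other than type $\mathrm A$ are not treated here.

\smallskip
Section~\ref{sec:level} contains the factorization theorem. In
Section~\ref{sec:sing} we present $\Se^\la$ and prove (a). Results (b) and (c) are
in Section~\ref{sec:all}, (d) is in Section~\ref{sec:simple}, and (e) is in
Section~\ref{sec:grass}.

\subsection*{Notation and conventions}
We write $\NN=\{0,1,\dots\}$ and $\ot=\ot_\kk$. Associative algebras and their
homomorphisms are unital. We assume $A\ne0$, but other algebras may be zero. An
algebra is \emph{PI} if it satisfies a non-zero polynomial identity. A \emph{Lie
homomorphism} between associative algebras is a linear map preserving
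commutators. A \emph{trace} is a linear map from $A$ to a field that vanishes on
$[A,A]$.

The algebra $\TS^d(A)$ consists of the symmetric tensors in $A^{\ot d}$, and
$\sym_d(a)=\sum_j 1^{\ot(j-1)}\ot a\ot1^{\ot(d-j)}$. In particular $\TS^0(A)=\kk$ and
$\sym_0=0$. For a finite-dimensional $A$-module $x$ we denote by $V_x(\mu)$ the
simple $\gl(x)$-module of highest weight $\mu$, with the induced Lie action of
$A$, and by $\tr_x$ the character of $x$.

Throughout $n\ge2$ and $L=\{y\in\Mat_n(A):\sum_i y_{ii}\in[A,A]\}$. We write
$L=L_-\oplus L_0\oplus L_+$ for its decomposition into strictly lower
triangular, diagonal and strictly upper triangular matrices, and put
\[
 e_i(a)=aE_{i,i+1},\qquad f_i(a)=aE_{i+1,i},\qquad h_i(a)=a(E_{ii}-E_{i+1,i+1}).
\]
Let $\pr$ be the Harish-Chandra projection from the zero weight space of $\U(L)$
to $\U(L_0)$. By definition $\Se^\la=\U(L_0)/J^\la$, where the ideal $J^\la$ is
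generated by the elements
\[
 h_i(1)-\ell_i,\qquad
 \pr\big(e_i(a_0)\cdots e_i(a_{\ell_i})f_i(b_0)\cdots f_i(b_{\ell_i})\big)
 \qquad(1\le i<n,\ a_j,b_j\in A).
\]
References to \cite{MNS} use the numbering of its arXiv version.

\section{Lie homomorphisms of finite level}\label{sec:level}

We first restate the symmetric identities by means of a generating series. We
then use unique factorization to split that series.

\subsection{Definition (Level)}\label{def:level}
Let $\rho\colon A\to B$ be a linear map into an algebra such that, for each
$a\in A$, the elements $\rho(a^r)$, $r\in\NN$, commute. Put
\[
 G_\rho(ta)=\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\rho(a^r)t^r\Big)
 =\sum_{m\ge0}G_{\rho,m}(a)\,t^m .
\]
The map $G_{\rho,m}$ is homogeneous polynomial of degree $m$, and
$G_{\rho,m}=0$ is Seligman's $m$-th symmetric identity. We say that $\rho$ has
\emph{level} $d\in\NN$ if $\rho(1)=d$ and $G_{\rho,m}=0$ for all $m>d$. This
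property is the same for $A$ and $A\op$, and it survives extension of scalars.
We use the following facts freely.

(i) If all $\rho(a^r)$ and $\rho'(a^s)$ commute for each $a$, then
$G_{\rho+\rho'}=G_\rho G_{\rho'}$. Hence levels add.

(ii) The Lie homomorphism $\sym_d$ has series $(1+ta)^{\ot d}$, so it has level
$d$. Its image generates $\TS^d(A)$. Every Lie homomorphism $\rho\colon A\to B$
with $\rho(1)=d$ and $G_{\rho,d+1}=0$ is the composite of $\sym_d$ with a unique
algebra homomorphism $\TS^d(A)\to B$. See \cite[Lem.~1.2, Thm.~1.7]{MNS}, which
extends \cite{Sel80}.

(iii) For any $\rho$ as above, $\rho(1)=d$ and $G_{\rho,d+1}=0$ imply that $\rho$
has level $d$. Indeed, apply (ii) to the subalgebras $\kk[a]$.

(iv) If $\rho$ is a Lie homomorphism on $A$, then $-\rho$ is one on $A\op$.

\subsection{Lemma}\label{lem:der}
{\it Let $\rho\colon A\to B$ be a Lie homomorphism and $G=G_\rho$. Write
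$DG(a)[c]$ for the derivative of $G$ at $a$ in the direction $c$. Let $a,b\in A$.

{\rm (a)} $\rho(b)G(a)=DG(a)[b+ba]$, that is,
$\rho(b)G_m(a)=DG_{m+1}(a)[b]+DG_m(a)[ba]$ for all $m$.

{\rm (b)} $G(ta)\rho(b)=\rho\big((1+ta)b(1+ta)^{-1}\big)G(ta)$.

{\rm (c)} If $\rho$ has level $d$, then $\rho\big(b(1+ta)^{-1}\big)G(ta)$ is a
polynomial in $t$ of degree $<d$.}

\begin{proof}
The Baker--Campbell--Hausdorff formula gives $G(sb)G(ta)=G(sb+ta+stba)$ in
$B[[s,t]]$. The coefficient of $s$ is (a). Part (b) follows from
$e^xye^{-x}=e^{\operatorname{ad}x}y$. Replacing $a$ by $ta$ and $b$ by
$b(1+ta)^{-1}$ in (a) shows that the series in (c) equals $DG(ta)[b]$.
\end{proof}

For the rest of this section $K$ is a field of characteristic $0$, and all
algebras, including $A$, and all linear maps are over $K$.

\subsection{Theorem (Factorization)}\label{thm:factor}
{\it Let $S_1,S_2$ be non-zero algebras and let $\rho_j\colon A\to S_j$ be Lie
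homomorphisms with $\rho_1(1)\in K$. Suppose that
$\rho_1\ot1-1\ot\rho_2\colon A\to S_1\ot_KS_2$ has level $\ell$. Then there are a
trace $\theta\colon A\to K$ and $p,q\in\NN$ with $p+q=\ell$ such that
$\rho_1-\theta$ has level $p$ and $\theta-\rho_2$ has level $q$.}

\begin{proof}
Let $\cR$ be the ring of formal series $f=\sum_{m\ge0}f_m$, where
$f_m\colon A\to K$ restricts to a homogeneous polynomial of degree $m$ on every
finite-dimensional subspace. Let $\cP_d$ consist of the series of degree $\le d$.
Put
\[
 \cU=\{\phi\circ G_{\rho_1}:\phi\in S_1^*\},\qquad
 \cW=\{\psi\circ G_{-\rho_2}:\psi\in S_2^*\}.
\]
By hypothesis $\cU\cW\subset\cP_\ell$. Choose $u_0\in\cU$ and $w_0\in\cW$ with
constant term $1$, and let $F=u_0w_0$.

(I) \emph{A greatest common divisor.} Consider the finite-dimensional subspaces
$X\subset A$ with $\deg F|_X=\deg F$. Let $\gamma_X$ be the greatest common
divisor of the polynomials in $(w_0\cU)|_X$. It divides $F|_X$, so we can
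normalize it by $\gamma_X(0)=1$. If $X\subset Y$, then $\gamma_Y|_X$ divides
$\gamma_X$. Moreover $\deg\gamma_Y|_X=\deg\gamma_Y$, because $\gamma_Y$ divides
$F|_Y$ and $F|_Y$ keeps its degree on $X$. Choose $X_0$ with $\deg\gamma_{X_0}$
minimal. Then $\gamma_Y|_X=\gamma_X$ whenever $X_0\subset X\subset Y$, so these
polynomials glue to an element $\gamma\in\cP_\ell$.

Put $\tau=\gamma/w_0$, a unit of $\cR$, and $\cU_0=\tau^{-1}\cU$. Then
$\cU_0\subset\cP_\ell$, and $\cU_0|_X$ has greatest common divisor $1$ for all
$X\supset X_0$. Let $p$ be the largest degree of an element of $\cU_0$. We claim
that
\begin{equation}\label{eq:gcd}
 r\in\cR,\quad r\,\cU_0\subset\cP_d\qquad\Longrightarrow\qquad r\in\cP_{d-p}.
\end{equation}
Indeed, for $X\supset X_0$ the series $r|_X$ is a rational function whose reduced
denominator divides every element of $\cU_0|_X$. It is therefore a polynomial.
Its degree is at most $d-p$ once $X$ is so large that $\cU_0|_X$ contains an
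element of degree $p$. In particular, $\tau\cW\subset\cP_{\ell-p}$.

(II) \emph{The series $\tau$ comes from a trace.} For $b\in A$ define a
derivation of $\cR$ by $(\partial_bf)(a)=Df(a)[b+ba]$. It preserves each $\cP_d$,
and it preserves $\cU$ by Lemma~\ref{lem:der}(a). For $u\in\cU_0$ we get
\[
 (\tau^{-1}\partial_b\tau)\,u=\tau^{-1}\partial_b(\tau u)-\partial_bu\in\cP_p .
\]
By \eqref{eq:gcd}, $\partial_b\tau=\theta(b)\tau$ for a scalar $\theta(b)$. The map
$\theta$ is linear, and it is a trace since
$[\partial_b,\partial_c]=\partial_{[c,b]}$. The equations
$\partial_bf=\theta(b)f$ determine $f_{m+1}$ from $f_m$. Both $\tau$ and
$G_\theta$ satisfy them and have constant term $1$. Hence $\tau=G_\theta$.

(III) \emph{The levels.} Put $\si=\rho_1-\theta$ and $q=\ell-p$. Then
$G_\si=\tau^{-1}G_{\rho_1}$ has degree exactly $p$, and
$G_{\theta-\rho_2}=\tau G_{-\rho_2}$ has degree at most $q$.
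Lemma~\ref{lem:der}(a) with $b=1$ and $m=p$, together with Euler's identity, gives
$\si(1)G_{\si,p}=p\,G_{\si,p}$. As $\si(1)$ is a scalar, $\si(1)=p$. Consequently
$(\theta-\rho_2)(1)=q$.
\end{proof}

Next we describe the Lie homomorphisms that satisfy both of the conclusions
above, possibly for different traces. The first step of the proof is a
Cayley--Hamilton argument of the kind used in \cite{Pro}.

\subsection{Proposition}\label{prop:middle}
{\it Let $K$ be algebraically closed. Let $S$ be a semiprime algebra with centre
$K$, generated by the image of a Lie homomorphism $\si\colon A\to S$ of level
$p$. Let $\delta\colon A\to K$ be a trace such that $\delta-\si$ has level $q$.

Then $\delta=\tr\pi$ for a semisimple representation
$\pi=\bigoplus_xx^{\oplus c_x}$ of dimension $p+q$, where the $x$ are distinct
simple modules. Moreover $S=\End_K(M)$, where $A$ acts through $\si$ on
\[
 M\cong\textstyle\bigotimes_xV_x(\mu_x)
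\]
and the $\mu_x$ are partitions with largest part $\mu_{x,1}\le c_x$. The module
$M$ is a direct summand of $\bigwedge^p\pi$.}

\begin{proof}
We may assume $m=p+q>0$. The trace $\delta$ has level $m$, so it defines an
algebra homomorphism $\TS^m(A)\to K$. This is the same as a determinant of
dimension $m$ in the sense of \cite{Che}. Over an algebraically closed field,
every such determinant is $\det\circ\pi$ for a semisimple representation $\pi$ of
dimension $m$ \cite[Thm.~2.12]{Che}. Thus $G_\delta(ta)=\det(1+t\pi(a))$ and
$\delta=\tr\pi$.

Let $I=\Ker\pi$, and let $I'$ be the largest ideal of $A$ contained in
$\Ker\si$. For $a\in I$ we have $G_\si(ta)G_{\delta-\si}(ta)=1$. Multiplying the
polynomial of Lemma~\ref{lem:der}(c) on the right by $G_{\delta-\si}(ta)$, we see
that $\si\big(b(1+ta)^{-1}\big)$ has degree $<m$. Hence $\si(ba^m)=0$ for all
$b\in A$. Since $\Ker\si$ is a Lie ideal, also
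$\si(ba^mc)=\si(cba^m)+\si([ba^m,c])=0$. Thus $a^m\in I'$.

By the Nagata--Higman theorem \cite{Hig}, a nil algebra of bounded index in
characteristic $0$ is nilpotent. So the image of $I$ in $A/I'$ is a nilpotent
ideal, and $\sym_p(I)$ generates a nilpotent ideal of $(A/I')^{\ot p}$. Since $S$
is a semiprime quotient of $\TS^p(A/I')$, we conclude that $\si(I)=0$.

Therefore $S$ is a quotient of $\TS^p(\pi(A))$, where $\pi(A)=\prod_x\End(x)$.
The algebra $\TS^p(\pi(A))$ acts faithfully on $(\bigoplus_xx)^{\ot p}$. That
module is a direct sum of simple modules $\bigotimes_xV_x(\mu_x)$, with
partitions $\mu_x$ of total size $p$. As $S$ has centre $K$, it equals $\End_K(M)$
for one such module $M$.

Choose $a\in A$ mapping to the matrix unit $E_{11}$ of $\End(x)$ and to $0$ in the
other factors. Then $G_{\delta-\si}(ta)$ acts on a highest weight vector of $M$ by
$(1+t)^{c_x-\mu_{x,1}}$. This must be a polynomial, so $\mu_{x,1}\le c_x$. By the
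dual Cauchy formula, this inequality says that $V_x(\mu_x)$ occurs in
$\bigwedge^{|\mu_x|}(x^{\oplus c_x})$. The last claim follows.
\end{proof}

\section{A presentation of $\Se^\la$ and the singular weights}\label{sec:sing}

We return to the base field $\kk$. In rank one the following presentation is the
dominance criterion of \cite[Thm.~1]{LM}; see also \cite[Prop.~5.4]{MNS}.

\subsection{Lemma}\label{lem:pres}
{\it $\Se^\la$ is the largest quotient of $\U(L_0)$ in which each map $h_i$ has
level $\ell_i$.}

\begin{proof}
By \cite[Thm.~4.10]{MNS}, $J^\la$ is the annihilator in $\U(L_0)$ of the generator
of the global Weyl module. By \cite[Prop.~3.8]{MNS}, its annihilator in $\U(L)$ is
the left ideal generated by $L_+$, the $h_i(1)-\ell_i$ and the
$f_i(1)^{\ell_i+1}$. Take components of weight zero and apply $\pr$. The PBW
theorem shows that $J^\la$ is generated by the $h_i(1)-\ell_i$ and the elements
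$\pr(uf_i(1)^{\ell_i+1})$, with $u\in\U(L_+)$ of weight $(\ell_i+1)\alpha_i$. Since
$e_i(A)$ is abelian, that weight space is spanned by the $e_i(a)^{\ell_i+1}$.

Finally, Garland's formula \cite{Gar} reads
$\pr\big(e_i(a)^mf_i(1)^m\big)=(m!)^2G_{h_i,m}(a)$. It expresses the fact that
the Gauss decomposition of $\exp(te_i(a))\exp(sf_i(1))$ has diagonal factor
$\exp h_i(\log(1+sta))$. Now use \ref{def:level}(iii).
\end{proof}

\subsection{Definition ($\la$-systems)}\label{def:system}
A \emph{$\la$-system} in an algebra $S$ is a family of Lie homomorphisms
$\rho_1,\dots,\rho_n\colon A\to S$ such that $[\rho_i(A),\rho_j(A)]=0$ for $i\ne j$
and $\rho_i-\rho_{i+1}$ has level $\ell_i$. By Lemma~\ref{lem:pres} it
\emph{induces} a homomorphism
\[
 \Se^\la\to S,\qquad \textstyle\sum_ia_iE_{ii}\mapsto\sum_i\rho_i(a_i).
\]
Adding the same trace to all $\rho_i$ does not change this homomorphism.

Let $\widehat L_0=\bigoplus_iAE_{ii}$, which contains $L_0$ as an ideal. The
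generators defining $J^\la$ span a subspace stable under
$\operatorname{ad}\widehat L_0$. Hence $\U(\widehat L_0)J^\la$ is a two-sided ideal,
and $\widehat\Se^\la=\U(\widehat L_0)/\U(\widehat L_0)J^\la$ is generated by the
\emph{universal} $\la$-system $\rho_i(a)=aE_{ii}$. By the PBW theorem,
$\widehat\Se^\la$ is a free right $\Se^\la$-module with a basis containing $1$. In
particular $\Se^\la\subset\widehat\Se^\la$.

\subsection{The algebras $T$ and $T'$}\label{def:T}
Let $d_1\ge\dots\ge d_r\ge0$. In $\TS^{d_1}(A)\ot\cdots\ot\TS^{d_r}(A)$, let
$\si_j(a)$ be $\sym_{d_j}(a)$ placed in the $j$-th factor. Let $\chi_j(a;t)$ be
$(t+a)^{\ot d_j}$ placed in the same factor. The $\chi_j(a;t)$ are monic
polynomials in $t$, and for fixed $a$ all their coefficients commute.

Define $T(d_1,\dots,d_r;A)$ as the quotient by the ideal generated by the
coefficients of the remainders of $\chi_j(a;t)$ modulo $\chi_{j+1}(a;t)$, for
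$a\in A$ and $j<r$. Define $T'(d_1,\dots,d_r;A)$ by imposing in addition that the
first factor be commutative, that is, $\si_1([A,A])=0$.

We have $\chi_j(a;t)=t^{d_j}G_{\si_j}(a/t)$. So the divisibility relation says
exactly that $\si_j-\si_{j+1}$ has level $d_j-d_{j+1}$. By \ref{def:level}(i) and
(ii), $T$ is therefore universal for mutually commuting Lie homomorphisms
$\si_1,\dots,\si_r$ such that $\si_r$ has level $d_r$ and each $\si_j-\si_{j+1}$
has level $d_j-d_{j+1}$.

\subsection{Theorem}\label{thm:sing}
{\it Let $\la$ be singular. For each connected component $C=\{r,\dots,s\}$ of
$\{i:\ell_i>0\}$ put
\[
 B_C=\begin{cases}
 T(d_r,\dots,d_s;A),& d_i=\ell_i+\dots+\ell_s,\quad\text{if } r=1,\\
 T'(d_r,\dots,d_s;A),& d_i=\ell_i+\dots+\ell_s,\quad\text{if } 1<r\text{ and }s<n-1,\\
 T(d_s,\dots,d_r;A\op),& d_i=\ell_r+\dots+\ell_i,\quad\text{if } s=n-1.
 \end{cases}
\]
Then $\Se^\la\cong\bigotimes_CB_C$.}

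\begin{proof}
For $i\in C$ write $\si_i\colon A\to B_C$ for the map belonging to the factor
$\TS^{d_i}$.

(I) \emph{A map to $\Se^\la$.} If $\ell_k=0$, then $h_k=0$ in $\Se^\la$. Forming
$[h_k(a),h_k(b)]\pm h_k([a,b])$, we see that $[A,A]E_{kk}$ and $[A,A]E_{k+1,k+1}$
vanish in $\Se^\la$. Since $L_0=[A,A]E_{kk}+\sum_ih_i(A)$, the $h_i(A)$ generate
$\Se^\la$.

For $i\in C$ with $s<n-1$, put
$\tilde\si_i(a)=a(E_{ii}-E_{s+1,s+1})=(h_i+\dots+h_s)(a)$. As $\ell_{s+1}=0$, in
$\Se^\la$ we have
\[
 [\tilde\si_i(a),\tilde\si_j(b)]=\delta_{ij}\,\tilde\si_i([a,b])\qquad(i,j\in C).
\]
If $r>1$, then also $\tilde\si_r([A,A])=0$. For $s=n-1$ put instead
$\tilde\si_i=h_r+\dots+h_i$. As $\ell_{r-1}=0$, these are mutually commuting Lie
homomorphisms on $A\op$. Different components involve disjoint diagonal
positions, so they commute. By Lemma~\ref{lem:pres} and \ref{def:T}, the
assignment $\si_i\mapsto\tilde\si_i$ defines a homomorphism
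$\bigotimes_CB_C\to\Se^\la$.

(II) \emph{Its inverse.} Let $k$ be the largest index with $\ell_k=0$, and put
$\si_i=0$ whenever $\ell_i=0$. In $\bigotimes_CB_C$ define
\[
 \rho_i=\si_i+\sum_{C=\{r,\dots,s\},\ i<r\le s<k}\si_r\quad(i\le k),
 \qquad \rho_{i+1}=-\si_i\quad(i\ge k).
\]
The maps $\si_r$ under the summation sign take central values and vanish on
$[A,A]$. Hence the $\rho_i$ are mutually commuting Lie homomorphisms. The
difference $\rho_i-\rho_{i+1}$ is $0$ if $\ell_i=0$. Otherwise it is
$\si_i-\si_{i+1}$ for $i<k$ and $\si_i-\si_{i-1}$ for $i>k$. So we have a
$\la$-system. The induced homomorphism sends $\tilde\si_i$ to $\si_i$. The two
maps are thus mutually inverse on generators.
\end{proof}

\subsection{Example}
For $n\ge4$, $\la=\varpi_1+\varpi_2$ and arbitrary $A$, the algebra $\Se^\la$ is
the quotient of $\TS^2(A)\ot A\subset A^{\ot3}$ by the ideal generated by the
elements
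\[
 (a\ot1\ot1-1\ot1\ot a)(1\ot a\ot1-1\ot1\ot a),\qquad a\in A.
\]

\section{Arbitrary weights}\label{sec:all}

For regular $\la$ there is no index at which a $\la$-system can be normalized to
zero, as was done above. We will show that in a prime quotient
Theorem~\ref{thm:factor} supplies a substitute.

\subsection{The homomorphism $\Phi$}\label{def:Phi}
Let $\cO_m$ be the commutative algebra that represents the functor of algebra
homomorphisms $A\to\Mat_m(-)$, with $\cO_0=\kk$. For $p,q\in\NN$ and $m=p+q$ put
\[
 B^{p,q}=\End_{\cO_m}\big(\textstyle\bigwedge^p\cO_m^{\,m}\big).
\]
Let $\pi\colon A\to\Mat_m(\cO_m)$ be the universal representation, let
$\delta=\tr\pi$, and let $\si(a)\in B^{p,q}$ be the action of $\pi(a)$ by
derivations. Then $G_\si(ta)=\bigwedge^p(1+t\pi(a))$. The series
$G_{\delta-\si}(ta)$ is the adjoint of $\bigwedge^q(1+t\pi(a))$ for the pairing
$\bigwedge^p\times\bigwedge^q\to\bigwedge^m$. So $\si$ has level $p$ and
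$\delta-\si$ has level $q$.

A \emph{splitting} of $\la$ is a family $\bp=(p_i,q_{i+1})_{1\le i<n}$ in $\NN^2$
with $p_i+q_{i+1}=\ell_i$. Put
\[
 B_\bp=\TS^{p_1}(A)\ot B^{p_2,q_2}\ot\cdots\ot B^{p_{n-1},q_{n-1}}\ot\TS^{q_n}(A\op).
\]
Write $\si_i,\delta_i$ for the above maps into the $i$-th factor, $1<i<n$, and put
$\si_1=\sym_{p_1}$. Define
\begin{equation}\label{eq:Phi}
 \rho_i=\si_i+\sum_{i<j<n}\delta_j\quad(i<n),\qquad\rho_n=-\sym_{q_n}.
\end{equation}
Then $\rho_i-\rho_{i+1}$ is the sum of $\si_i$ and a map of level $q_{i+1}$ into
the next factor. So \eqref{eq:Phi} is a $\la$-system. We denote the induced
homomorphism by $\Phi_\bp\colon\Se^\la\to B_\bp$, and put $\Phi=(\Phi_\bp)_\bp$.

\subsection{Definition (Separated systems)}\label{def:sep}
Let $K\supset\kk$ be an algebraically closed field, and let $(\rho_i)$ be a
$\la$-system in a $K$-algebra $S\ne0$. Let $S_i$ be the $K$-subalgebra generated
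by $\rho_i(A)$. We call the system \emph{separated} if
\begin{itemize}
\item[(i)] $\rho_i(1)\in K$ for all $i$;
\item[(ii)] multiplication $S_i\ot_KS_{i+1}\to S$ is injective for $i<n$;
\item[(iii)] $S_i$ is semiprime with centre $K$ for $1<i<n$.
\end{itemize}

We call an algebra $S\ne0$ over a field $K$ \emph{closed} if the natural map
$S\ot_KS\op\to\End_K(S)$ is injective. A closed algebra is prime with centre $K$,
and it stays closed under extension of $K$. We need two sources of examples.
First, the central closure of a prime algebra is closed over its extended
centroid, which is a field \cite{Mar}. Second, a dense subalgebra of $\End_K(M)$ is
closed. Indeed, by density an identity $\sum_jx_jsy_j=0$ valid on the subalgebra
holds for all $s\in\End_K(M)$, and we may take $s$ of rank one.

\subsection{Lemma}\label{lem:closed}
{\it Let $S$ be a closed $K$-algebra generated by two commuting $K$-subalgebras $S'$
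and $S''$. Then $S'\ot_KS''\to S$ is injective, and $S'$ is semiprime with centre
$K$. In particular, if $K$ is algebraically closed, a $\la$-system that generates
a closed $K$-algebra is separated.}

\begin{proof}
Suppose $\sum_jx_jy_j=0$ with $x_j\in S'$ and $y_j\in S''$. For $u\in S'$ and
$v\in S''$ we get $\sum_jx_j(uv)y_j=v(\sum_jx_jy_j)u=0$. The products $uv$ span $S$,
so $\sum_jx_j\ot y_j=0$. A nilpotent ideal $N$ of $S'$ gives a nilpotent ideal $NS''$
of $S$, so $N=0$. The centre of $S'$ is central in $S$. For the last claim take
$S'=S_i$, let $S''$ be generated by the other $S_j$, and note that $\rho_i(1)$ is
central.
\end{proof}

\subsection{Proposition}\label{prop:sep}
{\it For a separated $\la$-system there exist a splitting $\bp$, traces
$\theta_1,\dots,\theta_{n-1}\colon A\to K$, and semisimple representations
$\pi_i=\bigoplus_xx^{\oplus c^i_x}$ of $K\ot A$ of dimension $p_i+q_i$, $1<i<n$, with
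the following properties.

{\rm (a)} $\rho_i-\theta_i$ has level $p_i$ and $\theta_i-\rho_{i+1}$ has level
$q_{i+1}$, for $i<n$.

{\rm (b)} $\theta_{i-1}-\theta_i=\tr\pi_i$ for $1<i<n$.

{\rm (c)} For $1<i<n$ we have $S_i=\End_K(M_i)$. Under $\rho_i-\theta_i$, the
module $M_i$ is a summand $\bigotimes_xV_x(\mu^i_x)$ of $\bigwedge^{p_i}\pi_i$, for
partitions $\mu^i_x$ with $\mu^i_{x,1}\le c^i_x$.}

\begin{proof}
Extend the $\rho_i$ to $K\ot A$. Theorem~\ref{thm:factor}, applied to each pair
$(\rho_i,\rho_{i+1})$, gives (a). Then apply Proposition~\ref{prop:middle} to $S_i$
with $\si=\rho_i-\theta_i$ and $\delta=\theta_{i-1}-\theta_i$, noting that
$\delta-\si=\theta_{i-1}-\rho_i$ has level $q_i$.
\end{proof}

\subsection{Theorem}\label{thm:main}
{\it Let $n\ge2$, and let $A$ and $\la$ be arbitrary. Every prime ideal of
$\Se^\la$ contains $\Ker\Phi_\bp$ for some splitting $\bp$. Hence $\Ker\Phi$ lies
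in the prime radical of $\Se^\la$. In particular it is locally nilpotent, and
$\Se^\la$ has the same simple modules as its image in $\prod_\bp B_\bp$.}

\begin{proof}
Let $P$ be a prime ideal of $\Se^\la$. By Zorn's lemma there is an ideal $Q$ of
$\widehat\Se^\la$ maximal subject to $Q\cap\Se^\la\subset P$. If $Q_1$ and $Q_2$
properly contain $Q$, then $(Q_1\cap\Se^\la)(Q_2\cap\Se^\la)\not\subset P$. So $Q$ is
prime.

Let $K$ be an algebraic closure of the extended centroid of
$\widehat\Se^\la/Q$. Let $S$ be obtained from the central closure of
$\widehat\Se^\la/Q$ by extending scalars to $K$. Then $S$ is closed, and it is
generated over $K$ by a $\la$-system $(\rho_i)$. The induced homomorphism
$f\colon\Se^\la\to S$ has kernel $Q\cap\Se^\la$. By Lemma~\ref{lem:closed} the
system is separated. Take $\bp$, $\theta_i$ and $\pi_i$ as in
Proposition~\ref{prop:sep}. After subtracting $\theta_{n-1}$ from all $\rho_i$ and all $\theta_i$,
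which does not change $f$, we have $\theta_i=\sum_{i<j<n}\tr\pi_j$.

Each $\pi_i$ is a point $\cO_{p_i+q_i}\to K$. Let $D_i$ be the $K$-algebra
generated by the action of $A$ by derivations on $\bigwedge^{p_i}\pi_i$. The
composite of $\Phi_\bp$ with evaluation at these points takes values in
\[
 D=\TS^{p_1}(A)\ot(D_2\ot_K\cdots\ot_KD_{n-1})\ot\TS^{q_n}(A\op),
\]
where the middle factor is $K$ if $n=2$. By \ref{prop:sep}(a) we have homomorphisms
$\TS^{p_1}(A)\to S_1$ and $\TS^{q_n}(A\op)\to S_n$, given by $\rho_1-\theta_1$ and
$-\rho_n$. By \ref{prop:sep}(c) we have homomorphisms $D_i\to S_i$, given by
$\rho_i-\theta_i$. Their images commute, so they combine to a homomorphism
$D\to S$. It carries the system \eqref{eq:Phi} to the system $(\rho_i)$ in $S$.
Therefore $\Ker\Phi_\bp\subset\Ker f\subset P$.
\end{proof}

\subsection{Corollary}\label{cor:zero}
{\it Let $\Gamma(A)$ be the set of $m\in\NN$ such that $A$ has an $m$-dimensional
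representation over some field extension of $\kk$; thus $0\in\Gamma(A)$. Then
$\Se^\la\ne0$ if and only if $\la$ has a splitting with $p_i+q_i\in\Gamma(A)$ for
$1<i<n$.}

\begin{proof}
The condition says that some $B_\bp$ is non-zero. If so, then $\Se^\la\ne0$,
because $\Phi_\bp$ is unital. Conversely, a non-zero $\Se^\la$ has a prime ideal,
so some $\Ker\Phi_\bp$ is proper.
\end{proof}

\subsection{Examples}
(a) Let $A$ be central simple of degree $d$, so that $\Gamma(A)=d\NN$. For
$1<i<n-1$ we find that $\Se^{\ell\varpi_i}\ne0$ if and only if $d$ divides $\ell$.
This is Seligman's criterion, see \cite[6.8]{MNS}. For $n\ge4$ we find that
$\Se^{\varpi_1+\varpi_2}\ne0$ if and only if $d\le2$, in agreement with
\cite[Prop.~6.11]{MNS}.

(b) If $n\ge3$ and $A$ is free on at least two generators, then $\Ker\Phi$
\emph{equals} the prime radical. To see this, fix $\bp$ and let $K$ be the
fraction field of the polynomial ring $\bigotimes_{1<i<n}\cO_{p_i+q_i}$. Then
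$B_\bp$ embeds in a matrix algebra $B$ over the domain
$K\ot\TS^{p_1}(A)\ot\TS^{q_n}(A\op)$. Generic matrices generate the full matrix
algebra over $K$, so $[A,A]$ acts absolutely irreducibly on each exterior power.
The $K$-span of $\Phi_\bp(\Se^\la)$ therefore contains the matrices over $K$.
Using $h_1$ and $h_{n-1}$, it contains the two symmetric tensor algebras as well.
So this span is the prime algebra $B$, and $\Ker\Phi_\bp$ is a prime ideal.

\section{Simple modules and a closed formula}\label{sec:simple}

In this section $\kk$ is algebraically closed and $n\ge3$. The letter $x$ runs
over the isomorphism classes of finite-dimensional simple $A$-modules, and
$k_x=\dim x$. We put
\[
 \widehat\frm=\textstyle\bigoplus_{1<i<n}AE_{ii},\qquad \frm=\widehat\frm\cap L_0 .
\]
Thus $\frm$ is an ideal of $L_0$.

\subsection{Definition (Cores)}\label{def:core}
A \emph{core} is a family $\nu=(\nu_x)$ of weakly decreasing sequences
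$\nu_x\in\NN^{(n-2)k_x}$ with last entry $0$, almost all of them zero. Extend
$\nu_x$ to a dominant weight of $\gl_{nk_x}$,
\[
 \Lambda_x=(\underbrace{\nu_{x,1},\dots,\nu_{x,1}}_{k_x},\ \nu_x,\
 \underbrace{0,\dots,0}_{k_x}),
\]
and cut $\Lambda_x$ into $n$ blocks $\Lambda^1_x,\dots,\Lambda^n_x$ of length
$k_x$. Put
\[
 M(\nu)=\bigotimes_x\bigotimes_{i=1}^nV_x(\Lambda^i_x),\qquad
 \la_\nu=\sum_{i<n}\sum_x\big(|\Lambda^i_x|-|\Lambda^{i+1}_x|\big)\varpi_i ,
\]
where $|\cdot|$ is the sum of the entries. Let $\rho_i$ be the action of $A$ on the
factors $V_x(\Lambda_x^i)$. Thus $\rho_1=\sum_x\nu_{x,1}\tr_x$ and $\rho_n=0$.

Let $V(\Lambda_x)$ be the simple $\gl_{nk_x}$-module of highest weight
$\Lambda_x$. Then $\bigotimes_xV(\Lambda_x)$ is a finite-dimensional $L$-module
with weights bounded by $\la_\nu$, and $M(\nu)$ is its $\la_\nu$-weight space. By
\cite[Prop.~4.3(a)]{MNS} and Lemma~\ref{lem:pres}, the $\rho_i$ form a
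$\la_\nu$-system.

We call $\nu$ a \emph{$\la$-core} if $\la-\la_\nu=p\varpi_1+q\varpi_{n-1}$ with
$p,q\in\NN$. These integers are determined by $\la$ and $\nu$. Adding $\sym_p$ to
$\rho_1$ and $-\sym_q$ to $\rho_n$ gives a $\la$-system, which induces
\[
 \Psi_\nu\colon\Se^\la\longrightarrow\End M(\nu)\ot\TS^p(A)\ot\TS^q(A\op).
\]

\subsection{Lemma}\label{lem:core}
{\it {\rm (a)} The maps $\Psi_\nu$ are surjective, and their kernels are pairwise
comaximal.

{\rm (b)} The homomorphism induced by a separated $\la$-system with $K=\kk$
factors through $\Psi_\nu$ for some $\la$-core $\nu$.}

\begin{proof}
(a) For finitely many distinct $x$, the map $A\to\prod_x\End(x)$ is onto. Hence
$\frm$ maps onto the product over these $x$ of the trace-zero subalgebras of
$\gl(x)^{n-2}$. So $M(\nu)$ is a simple $\frm$-module. Its highest weight
determines each $\nu_x$ up to an additive constant, and thus determines $\nu$.

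It follows that $\Psi_\nu(\U(\frm))=\End M(\nu)\ot1\ot1$. It also follows that for
$\nu\ne\nu'$ some element of $\U(\frm)$ maps to $1$ under $\Psi_\nu$ and to $0$
under $\Psi_{\nu'}$. Modulo $\End M(\nu)$, the images of $h_1(a)$ and $h_{n-1}(a)$
are $\sym_p(a)$ and $\sym_q(a)$. These generate the other two factors.

(b) Use Proposition~\ref{prop:sep}, normalized so that $\theta_{n-1}=0$. Then
$\theta_i=\sum_xC^i_x\tr_x$, where $C^i_x=\sum_{i<j<n}c^j_x$. For $1<i<n$, the
$x$-component of the highest weight of $M_i$ under $\rho_i$ is
$\mu^i_x+(C^i_x,\dots,C^i_x)$. Its entries lie between $C^i_x$ and $C^{i-1}_x$.
Concatenating these weights for $i=2,\dots,n-1$ therefore gives a weakly
decreasing sequence of integers. Let $u_x\le C^1_x$ be its first entry and
$v_x\ge0$ its last. Subtracting $v_x$ from all entries defines a core $\nu$.

Now subtract $\sum_xv_x\tr_x$ from all $\rho_i$, and call the result $\rho_i'$. The
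maps $\rho'_2,\dots,\rho'_{n-1}$ act on $\bigotimes_{1<i<n}M_i$ as they do on $M(\nu)$.
Moreover
\[
 \rho_1'-\sum_x\nu_{x,1}\tr_x=(\rho_1-\theta_1)+\sum_x(C^1_x-u_x)\tr_x,
 \qquad -\rho_n'=-\rho_n+\sum_xv_x\tr_x .
\]
Since $\tr_x$ has level $k_x$, these two maps have levels $p,q\in\NN$. Evaluating
at $1$ gives $\la=\la_\nu+p\varpi_1+q\varpi_{n-1}$. By \ref{def:level}(ii) we obtain a
homomorphism $\End M(\nu)\ot\TS^p(A)\ot\TS^q(A\op)\to S$ that carries the system
defining $\Psi_\nu$ to $(\rho'_i)$.
\end{proof}

The closed formula requires a statement that holds before passing to a prime
quotient. The step from a Lie ideal to an ideal in its proof is Herstein's
\cite[Ch.~1]{Her69}.

\subsection{Lemma}\label{lem:PI}
{\it There is an ideal $I$ of $A$ such that $A/I$ is PI and the universal
$\la$-system satisfies
\[
 \rho_i([A,I])=0\quad(1<i<n),\qquad \rho_2|_I=\dots=\rho_{n-1}|_I .
\]}

\begin{proof}
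(I) Fix $1<i<n$ and put $m=\ell_{i-1}+\ell_i$. For $a\in A$ let
$P=G_{\rho_{i-1}-\rho_i}(ta)$ and $P'=G_{\rho_i-\rho_{i+1}}(ta)$. The polynomial
$\chi=P'P=G_{\rho_{i-1}-\rho_{i+1}}(ta)$ has constant term $1$ and degree at most
$m$, and it commutes with $\rho_i(A)$. By Lemma~\ref{lem:der}(b),
\[
 P'\rho_i(b)P-\rho_i(b)\chi=t\,\rho_i\big([a,b](1+ta)^{-1}\big)\chi .
\]
The left side has degree at most $m$. The coefficient of $t^{m+1}$ thus gives
\[
 \rho_i([a,b]a^m)=\sum_{r<m}\rho_i([a,b]a^r)z_r ,
\]
where the $z_r$ do not depend on $b$ and commute with $\rho_i(A)$. Hence
$\Ker\rho_i$ contains all values of the alternating sum of left-normed brackets
\[
 f=\sum_w\sgn(w)\big[[a,b_0]a^{w(0)},[a,b_1]a^{w(1)},\dots,[a,b_m]a^{w(m)}\big],
\]
taken over the permutations $w$ of $\{0,\dots,m\}$. The polynomial $f$ is non-zero
in the free algebra, as the terms containing $b_0,\dots,b_m$ in this order show.

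The set $Z=\{a\in A:\rho_i([a,A])=0\}$ is a Lie ideal containing $\Ker\rho_i$. It is a
subalgebra, since $[ab,c]=[a,bc]+[b,ca]$. For $u,v\in Z$ and $c,d\in A$ we have
\[
 [u,v]c=[u,vc]-v[u,c]\in Z,\qquad d[u,v]c=[d,[u,v]c]+[u,v]cd\in Z .
\]
So the ideal $I_i$ generated by $[Z,Z]$ lies in $Z$. The quotient $A/I_i$
satisfies $[f,f']=0$, where $f'$ is a copy of $f$ in new variables. Thus
$I_0=\bigcap_iI_i$ has a PI quotient and $\rho_i([A,I_0])=0$ for $1<i<n$.

(II) Let $1<i<n-1$, $h=\rho_i-\rho_{i+1}$ and $\ell=\ell_i$. On $\kk1+I_0$ the map $h$
takes central values and kills commutators, so it is a Lie homomorphism of level
$\ell$. For $a,b\in I_0$, Lemma~\ref{lem:der}(c) gives
$h(ba^\ell)=\sum_{r<\ell}h(ba^r)z_r$, with central $z_r$ independent of $b$. Since
$h([A,I_0])=0$, we may permute factors cyclically inside $h$. It follows that $h$
kills
\[
 g=\sum_w\sgn(w)\,b_0a^{w(0)}b_1a^{w(1)}\cdots b_\ell a^{w(\ell)}
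 \qquad(a,b_j\in I_0).
\]
These elements span a left ideal of $A$. By cyclicity, $h$ also kills the
two-sided ideal $I_i'\subset I_0$ that they generate. Substituting copies of an
identity of $A/I_0$, in disjoint variables, into $g$ shows that $A/I'_i$ is PI.
Take $I=I_0\cap\bigcap_iI'_i$.
\end{proof}

\subsection{Theorem}\label{thm:simple}
{\it Let $\kk$ be algebraically closed, $n\ge3$, and $\la$ any dominant weight.

{\rm (a)} Suppose that $\kk$ is uncountable and $\dim A<|\kk|$. Then the simple
$\Se^\la$-modules are precisely the modules $M(\nu)\ot N$, where $\nu$ is a
$\la$-core and $N$ is a simple module of $\TS^p(A)\ot\TS^q(A\op)$. The core $\nu$
and the isomorphism class of $N$ are unique.

{\rm (b)} Suppose that every PI quotient of $A$ is finite-dimensional
semisimple. Then there are finitely many $\la$-cores, and the $\Psi_\nu$ give an
isomorphism
\[
 \Se^\la\ \cong\prod_{\la=\la_\nu+p\varpi_1+q\varpi_{n-1}}
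 \End M(\nu)\ot\TS^p(A)\ot\TS^q(A\op).
\]}

\begin{proof}
(a) By Lemma~\ref{lem:core}(a), these modules are simple and pairwise
non-isomorphic. Conversely, let $M$ be a simple $\Se^\la$-module. The
$\widehat\Se^\la$-module $\widehat\Se^\la\ot_{\Se^\la}M$ is non-zero and cyclic, so
it has a simple quotient $\widehat M$. The image of $M$ generates $\widehat M$, so
$M$ embeds in $\widehat M$. As $\dim\widehat M<|\kk|$, Dixmier's form of Schur's
lemma shows that all endomorphisms of $\widehat M$ are scalars. The image of
$\widehat\Se^\la$ in $\End_\kk(\widehat M)$ is therefore dense, hence closed. By
Lemmas~\ref{lem:closed} and \ref{lem:core}(b), the action of $\Se^\la$ on
$\widehat M$, and so on $M$, factors through some $\Psi_\nu$.

(b) Let $I$ be as in Lemma~\ref{lem:PI}. By hypothesis $\bar A=A/I$ is a finite
product of algebras $\End(x)$. The image $\bar\frm$ of $\frm$ in $\bar A^{n-2}$ is
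reductive.

(I) \emph{A $\la$-system in $\Se^\la$.} Cyclic homology gives an exact sequence
$HC_1(\bar A)\to I/[A,I]\to A/[A,A]$, and $HC_1(\bar A)=0$ \cite{Lod}. Thus
$I\cap[A,A]=[A,I]$. An element of the kernel of $\frm\to\bar\frm$ has the form
$\sum a_iE_{ii}$ with $a_i\in I$ and $\sum a_i\in[A,I]$. By Lemma~\ref{lem:PI} its
image in $\Se^\la\subset\widehat\Se^\la$ is $\rho_2(\sum a_i)=0$. So $\frm$ maps to
$\Se^\la$ through $\bar\frm$.

Let $\frz\subset\widehat\frm$ consist of the $\sum_{1<i<n}a_iE_{ii}$ for which all
$a_i$ have the same image in $\bar A$, and this image is central. Then $\frz$ is
an ideal of $\widehat L_0$, and we have
\[
 \widehat L_0=L_0+\frz,\qquad \widehat\frm=\frm+\frz,\qquad
 L_0\cap\frz=\Ker(\frm\to\bar\frm).
\]
Hence $L_0\to\Se^\la$ extends to a Lie algebra homomorphism on $\widehat L_0$ that
kills $\frz$. This is a $\la$-system $(\rho_i')$ in $\Se^\la$ inducing the
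identity. The spaces $\rho'_i(A)$, $1<i<n$, generate the same subalgebra $B$ as
$\frm$ does.

(II) \emph{$B$ is finite-dimensional semisimple.} Let $(e,h,f)$ be an
$\lsl_2$-triple of $\bar\frm$. Each $\Phi_\bp$ maps $B$ into a matrix algebra over a
commutative $\kk$-algebra. There the relation $[h,e]=2e$ forces $\tr(e^j)=0$ for
all $j\ge1$, so the image of $e$ is nilpotent. By Theorem~\ref{thm:main}, $e$ is
nilpotent in $\Se^\la$, and so is $f$.

The centre of $\bar\frm$ is spanned by the elements $z=h_i(1_x)$, where $1<i<n-1$
and $1_x$ is a primitive central idempotent of $\bar A$. We have
$G_{h_i}(t1_x)=(1+t)^z$, so $z(z-1)\cdots(z-\ell_i)=0$. Thus $B$ is a cyclic
$\bar\frm$-module on which root vectors act nilpotently and the centre acts
diagonalizably with finitely many eigenvalues. It is therefore
finite-dimensional and completely reducible.

(III) \emph{Conclusion.} Let $\epsilon$ be a primitive central idempotent of $B$.
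The derivations in $\operatorname{ad}L_0$ preserve $B$, and a derivation of $B$ kills
its central idempotents. So $\epsilon$ is central in $\Se^\la$. Consider the system
$(\epsilon\rho'_i)$ in $\epsilon\Se^\la$. Its subalgebras $S_2,\dots,S_{n-1}$ commute
and generate the matrix algebra $\epsilon B$. By Lemma~\ref{lem:closed} each of
them is a matrix algebra over $\kk$. In particular $\epsilon\rho'_2(1)$ is a
scalar, and hence so is every $\epsilon\rho'_i(1)$. In each pair $S_i,S_{i+1}$ at
least one member is a matrix algebra, so \ref{def:sep}(ii) holds too.

The system is thus separated, and $\Se^\la\to\epsilon\Se^\la$ factors through some
$\Psi_\nu$. Hence $\bigcap_\nu\Ker\Psi_\nu=0$. Distinct $\la$-cores give distinct
simple $B$-modules, so they are finite in number. Lemma~\ref{lem:core}(a) and the
Chinese remainder theorem finish the proof.
\end{proof}

\subsection{Examples}
(a) The map $V\mapsto V_\la$ identifies the irreducible integrable $L$-modules
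with weights bounded by $\la$ and $V_\la\ne0$ with the simple $\Se^\la$-modules. Its
inverse takes the irreducible quotient of the integrable induction of
\cite[Prop.~4.4]{MNS}. So \ref{thm:simple}(a) classifies these $L$-modules in
terms of simple modules of $A$ and of the algebras $\TS^p(A)\ot\TS^q(A\op)$. It
applies to every countably generated algebra over $\mathbb C$.

(b) Part \ref{thm:simple}(b) applies to all finite-dimensional semisimple
algebras. For $A=\Mat_2(\kk)$ and $\la=\varpi_1+\varpi_2$ it gives
$\Mat_4(\kk)\times\Mat_2(\kk)$ if $n=3$, and $\Mat_2(\kk)$ if $n\ge4$.

(c) Let $A$ be an infinite-dimensional simple algebra with centre $\kk$, such as
a Weyl algebra. By Kaplansky's theorem it is not PI, and the only core is $\nu=0$.
Hence $\Se^\la\cong\TS^{\ell_1}(A)\ot\TS^{\ell_{n-1}}(A\op)$ if $\ell_i=0$ for
$1<i<n-1$, and $\Se^\la=0$ otherwise. For $n=3$ the first case covers all weights.

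\section{Regular weights and the Grassmann algebra}\label{sec:grass}

Here $\kk$ is again arbitrary and $n\ge2$. We show that singularity cannot be
dropped from Theorem~\ref{thm:sing}, and that the kernel in
Theorem~\ref{thm:main} need not be nilpotent.

\subsection{Definition (Tensor type)}\label{def:tensor}
A homomorphism $f\colon\Se^\la\to B$ is of \emph{tensor type} if there are
$p,q\in\NN$ and a homomorphism $\psi\colon\TS^p(A)\ot\TS^q(A\op)\to B$ with
\[
 f(cE_{nn})=\psi\big(\sym_p(c)\ot1-1\ot\sym_q(c)\big)\qquad(c\in[A,A]).
\]
The isomorphism of Theorem~\ref{thm:sing} and the maps $\Phi_\bp$ and $\Psi_\nu$ are
all of tensor type. So for singular $\la$ there is an injective homomorphism of
tensor type, whatever $A$ may be.

The systems in the next proof are modelled on the highest weight spaces of the
finite-dimensional modules of the queer Lie superalgebra \cite{Pen}, whose
highest weights need not be integral.

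\subsection{Theorem}\label{thm:grass}
{\it Let $\la$ be regular, and let $A$ be the Grassmann algebra on
$\xi_1,\xi_2,\dots$. The common kernel of finitely many homomorphisms of tensor
type is never nilpotent. In particular, $\Ker\Phi$ is locally nilpotent but not
nilpotent.}

\begin{proof}
(I) Put $\mu_i=\frac12+\ell_i+\dots+\ell_{n-1}$ for $1\le i\le n$, so that
$\mu_n=\frac12$. Let $\mathcal C$ be the Clifford algebra with anticommuting
generators $c_1,\dots,c_n$ satisfying $c_i^2=\mu_i$. Write $a=a_0+a_1$ for the
decomposition of $a\in A$ into even and odd parts. In the ordinary tensor product
$A\ot\mathcal C$ define
\[
 \rho_i(a)=\mu_ia_0\ot1+a_1\ot c_i .
\]
Then
\[
 [\rho_i(a),\rho_j(b)]=a_1b_1\ot(c_ic_j+c_jc_i)=\delta_{ij}\rho_i([a,b]).
\]
Since $a_0$ is central and $a_1^2=0$, we have
$\log(1+ta)=\log(1+ta_0)+ta_1(1+ta_0)^{-1}$. Therefore
\[
 G_{\rho_i-\rho_{i+1}}(ta)=(1+ta_0)^{\ell_i}\ot1
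 +t(1+ta_0)^{\ell_i-1}a_1\ot(c_i-c_{i+1}).
\]
As $\ell_i\ge1$, this is a polynomial of degree at most $\ell_i$. So $(\rho_i)$ is a
$\la$-system. Let $F\colon\Se^\la\to A\ot\mathcal C$ be the induced homomorphism.

(II) Given finitely many homomorphisms of tensor type, let $N$ bound all their
parameters $p$ and $q$. Let $\kappa$ be the square partition with $N+1$ rows, put
$r=(N+1)^2$, and let $a=\sum_{j=1}^r\xi_{2j-1}\xi_{2j}$. All positive powers of $a$
lie in $[A,A]$, and $a^r\ne0$. Express the Schur function $s_\kappa$ as a polynomial
in the power sums. Let $z\in\Se^\la$ be obtained by substituting $a^jE_{nn}$ for the
$j$-th power sum.

Under each of the given homomorphisms, $z$ goes to the image of $s_\kappa$
evaluated at power sums of the form $\sum_{u\le p}x_u^j-\sum_{v\le q}y_v^j$, with
commuting $x_u,y_v$. This value is zero because $\kappa_{p+1}>q$
\cite[I.3, Ex.~23]{Mac}. So $z$ lies in the common kernel.

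On the other hand $F(a^jE_{nn})=\frac12a^j\ot1$. The hook content formula
\cite[I.3, Ex.~4]{Mac} gives
\[
 F(z)=\prod_{y\in\kappa}\frac{\frac12+c(y)}{h(y)}\;a^r\ot1\ \ne\ 0,
\]
where the content $c(y)$ and the hook length $h(y)$ are integers. Repeating the
construction with disjoint sets of generators gives elements $z_1,z_2,\dots$ of
the common kernel with $F(z_1\cdots z_j)\ne0$ for every $j$.
\end{proof}

\end{document}
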